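\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\tf}{\tilde f}

\title{Stability Thresholds for Submodular Maximization:\\ Recovery Beyond Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatziafratis, Roughgarden and Vondr\'ak proved that the greedy algorithm finds
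the maximum of a monotone submodular function over a $p$-extendible system
whenever the instance is $(p+1)$-stable. For matroids this asks for
$2$-stability. We give a deterministic polynomial-time algorithm for matroids
that needs only $(5/3+\eps)$-stability, and $(\frac{4+c}{4-c}+\eps)$-stability
when the objective has curvature $c$. It suffices that the optimum survive
\emph{linear} perturbations, and under this weaker hypothesis both constants are
optimal: below them, exponentially many oracle queries are required. The same
lower bound shows that the threshold for additive objectives on $p$-extendible
systems is exactly $p$, and that for submodular objectives no efficient algorithm
can improve on greedy's $p+1$ by $1/2$ under linear perturbations.
\end{abstract}

\section{Introduction}\label{sec:intro}

A worst-case approximation ratio says little about inputs in which one solution
clearly dominates all others. On such inputs we would like to find that solution
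exactly, even if the problem is hard in general. Bilu and Linial~\cite{BL}
proposed to measure dominance by the amount of noise that the optimum can
withstand.

\begin{definition}[Stability, informally]
An instance is \emph{$\gamma$-stable} if it has a unique optimum, and this set
stays the unique optimum when the objective is inflated, possibly unevenly, by
factors of at most $\gamma$.
\end{definition}

Chatziafratis, Roughgarden and Vondr\'ak~\cite{CRV} made this precise for monotone
submodular objectives. Their main theorem says that greedy recovers the optimum
of every $(p+1)$-stable instance on a $p$-extendible system. Matroids are the
case $p=1$, and there both greedy and ordinary local search need $2$-stability.

These are statements about particular algorithms. We ask \textbf{how much
stability is needed when every efficient algorithm is allowed}. The infimum of
the values $\gamma$ for which a polynomial-time algorithm solves all
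$\gamma$-stable instances is the \emph{stability threshold} of the problem. Since
a matroid constraint admits an $\frac{e}{e-1}$-approximation~\cite{CCPV,FW}, one
might expect a threshold of $\frac{e}{e-1}\approx1.582$. However, a good
approximation can contain wrong elements and gives no way of telling which they
are.

\subsection{Our Results}

We work with two notions of stability. The first is that of~\cite{CRV}. The
second, \emph{linear stability}, asks the optimum to survive only those
perturbations of~\cite{CRV} that add a linear function to the objective. It is a
weaker hypothesis, so an algorithm for it is a stronger result. The recovery
proofs in~\cite{CRV} use no other perturbations. Table~\ref{tab} lists our bounds.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c}
 & Greedy & \multicolumn{2}{c}{Stability threshold}\\
Constraint, objective & \cite{CRV} & linear stability & stability as in \cite{CRV}\\ \hline
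matroid, submodular & $2$ & $\mathbf{5/3}$ & $[\frac32,\frac53]$\\
matroid, curvature $c$ & $1+c$ & $\frac{4+c}{4-c}$ & $[1+\frac c2,\frac{4+c}{4-c}]$\\
$p$-extendible, additive & $p$ & $p$ & $p$\\
$p$-extendible, submodular & $p+1$ & $[p+\frac12+\frac1{4p+2},\,p+1]$ & $[p+\frac13,\,p+1]$\\
$p$-system ($p>1$), additive & fails & $\infty$ & $\infty$
\end{tabular}
\caption{A single value is an exact threshold, and an interval contains the
threshold. The upper bounds in the first two rows and all lower bounds are proved
here. The lower bounds are unconditional, in the oracle model. For the entry
$1+c$, see Remark~\ref{rem:greedy}.}
\label{tab}
\end{table}

Section~\ref{sec:additive} treats additive objectives. We build a $p$-extendible
system whose optimum is stable and yet cannot be located, which shows that greedy
is the best possible algorithm in this case. Greedy was known to fail on
arbitrarily stable $p$-systems~\cite{CRV}, and we show that every efficient
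algorithm does.

Section~\ref{sec:submodular} contains the main result,
Theorem~\ref{thm:main}: over a matroid, linear $(5/3+\eps)$-stability suffices for
exact recovery in deterministic polynomial time. The algorithm is a local search
whose potential is chosen so that every local optimum is a \emph{global} optimum
of a perturbed objective. The perturbation gives each element of the solution a
bonus of about two thirds of its Shapley value. The theorem also lowers the
stability needed for welfare maximization from $2$ to $5/3+\eps$.

Section~\ref{sec:lower} proves a lower bound for every $p$ and every curvature. At
$p=1$ it matches Theorem~\ref{thm:main}. Thus, under linear perturbations, exact
recovery needs a strictly larger constant than approximation does.
Appendix~\ref{app:card} shows that this is already so for a cardinality
constraint.

Two gaps remain. For submodular objectives on general $p$-extendible systems with
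$p\ge2$, we do not improve the upper bound $p+1$; we only confine the threshold to
an interval of length less than $1/2$ under linear stability. Also, when all the
perturbations of~\cite{CRV} are allowed, we improve the matroid bound from $2$ to
$5/3$, but our lower bound is only $3/2$.

\subsection{Further Related Work}

We know of no earlier algorithm that recovers $\gamma$-stable submodular instances
over matroids for a constant $\gamma<2$. Torrico, Singh and Pokutta~\cite{TSP}
pointed out how restrictive $2$-stability is: under a cardinality constraint, the
optimum then consists of the elements with the largest singleton values.
Algorithms whose output is optimal for some perturbation of the input are called
\emph{certified}, following Makarychev and Makarychev~\cite{MM}. Angelidakis et
al.~\cite{AABCD} studied such algorithms for independent sets in graphs, and they
also recover stable optima by fixing known elements and recursing.

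Our algorithm builds on the non-oblivious local search of Filmus and
Ward~\cite{FW}, in the deterministic form of Buchbinder and Feldman~\cite{BF}, from
whom we take the division of a base into color classes. Those papers tune the
potential for approximation. We use different coefficients, modeled on the
potential of Hart and Mas-Colell~\cite{HM} for the Shapley value, and a different
analysis, which charges only the elements outside the optimum. Curvature is due to
Conforti and Cornu\'ejols~\cite{CC}, and Sviridenko, Vondr\'ak and Ward~\cite{SVW}
used a linear term in the potential to exploit it.

Our lower bounds combine two known devices. One hides a large independent set in
a $p$-extendible system, as Feldman, Harshaw and Karbasi~\cite{FHK} did to prove
hardness of approximation. The other flattens a submodular function on balanced
sets, as in~\cite{FMV,V}. The additional task here is to make the hidden optimum
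beat \emph{every} competitor by the required margin.

More is known for the intersection of $p\ge2$ matroids. Lee, Sviridenko and
Vondr\'ak~\cite{LSV} show that a local optimum $A$ under exchanges of bounded size
satisfies $(p+\eps)f(A)\ge f(A\cup T)+(p-1+\eps)f(A\cap T)$ for all feasible $T$.
By Lemma~\ref{lem:char}, their local optima are optimal in linearly
$(p+\eps)$-stable instances. Better approximation ratios for large $p$ were
obtained recently in~\cite{FeW,ST}. These results do not improve the bound $2$
for one matroid.

\section{Preliminaries}\label{sec:prelim}

An instance consists of a ground set $X$ of $n$ elements, a nonempty
downward-closed family $\I\sse2^X$ of independent sets, and an objective $f$ to be
maximized over $\I$.

\begin{itemize}
\item Constraints: $\I$ is \emph{$p$-extendible} if, whenever $A\sse B\in\I$,
$e\notin B$ and $A+e\in\I$, there is $Z\sse B\sm A$ with $|Z|\le p$ and
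$(B\sm Z)+e\in\I$. The $1$-extendible systems are the matroids. $\I$ is a
\emph{$p$-system} if, for each $U\sse X$, the sizes of the maximal independent
subsets of $U$ are within a factor $p$ of each other.

\item Objectives: $f:2^X\to\RR_{\ge0}$ is monotone and submodular, with
$f(\emptyset)=0$.\footnote{For the algorithm this is no restriction. If $f$ is
$\gamma$-stable, then $f-f(\emptyset)$ is linearly $\gamma$-stable.} We write
$f(e)=f(\{e\})$ and $f_S(e)=f(S+e)-f(S)$. The function has \emph{curvature at most
$c\in[0,1]$} if $f_{X-e}(e)\ge(1-c)f(e)$ for all $e$. This always holds for $c=1$,
and for $c=0$ it says that $f$ is additive. For a vector $w$ we put
$w(S)=\sum_{e\in S}w(e)$.

\item Oracles: a query is a set $S$, and the answer gives $f(S)$ and says whether
$S\in\I$. A class of instances \emph{requires exponentially many queries} if, for
infinitely many $n$, every randomized algorithm that returns the optimum with
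probability at least $1/2$ on the $n$-element instances of the class makes
$2^{\Omega(n)}$ queries in the worst case.
\end{itemize}

\begin{definition}[Stability \cite{CRV}]\label{def:stab}
For $\gamma\ge1$, a \emph{$\gamma$-perturbation} of $f$ is a function $\tf$ such that
\begin{enumerate}
\item $\tf$ is monotone and submodular;
\item $f(S)\le\tf(S)\le\gamma f(S)$ for all $S$;
\item $0\le\tf_S(e)-f_S(e)\le(\gamma-1)f(e)$ for all $S$ and $e\notin S$.
\end{enumerate}
An instance is \emph{$\gamma$-stable} if one set $O\in\I$ is the unique maximizer
over $\I$ of every $\gamma$-perturbation of $f$.
\end{definition}

\begin{definition}[Linear stability]
A \emph{linear $\gamma$-perturbation} of $f$ is a function $f+w$, where
$w\in\RR_{\ge0}^X$ and $w(S)\le(\gamma-1)f(S)$ for all $S$. An instance is
\emph{linearly $\gamma$-stable} if one set $O\in\I$ is the unique maximizer over
$\I$ of every linear $\gamma$-perturbation.
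\end{definition}

A linear perturbation has Properties 1--3, so $\gamma$-stable instances are
linearly $\gamma$-stable. The weaker notion has a simple description.

\begin{lemma}\label{lem:char}
An instance is linearly $\gamma$-stable with optimum $O\in\I$ if and only if
\begin{equation}\label{eq:margin}
f(O)-f(T)>(\gamma-1)\,f(T\sm O)\qquad\text{for all }T\in\I,\ T\ne O.
\end{equation}
If $f$ is additive, then \eqref{eq:margin} is also equivalent to
$\gamma$-stability, and it reads $f(O\sm T)>\gamma f(T\sm O)$.
\end{lemma}

\begin{proof}
For a linear perturbation, $w(T)-w(O)\le w(T\sm O)\le(\gamma-1)f(T\sm O)$, so
\eqref{eq:margin} is sufficient. For necessity we use the perturbation
from~\cite{CRV}. List $T\sm O$ as $e_1,e_2,\dots$, put
$w(e_i)=(\gamma-1)f_{\{e_1,\dots,e_{i-1}\}}(e_i)$, and put $w=0$ elsewhere.
Submodularity gives $w(S)\le(\gamma-1)f(S)$ for all $S$. Also $w(O)=0$ and
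$w(T)=(\gamma-1)f(T\sm O)$, which gives \eqref{eq:margin}.

If $f$ is additive and $h=\tf-f$ for any $\gamma$-perturbation $\tf$, then
Property 3 gives $h(T)-h(O)\le h(T)-h(T\cap O)\le(\gamma-1)f(T\sm O)$. So
\eqref{eq:margin} implies $\gamma$-stability.
\end{proof}

\begin{remark}\label{rem:greedy}
The greedy theorem of~\cite{CRV} needs only linear stability. Suppose that the
first element greedy picks outside $O$ is $e$, and that it has picked $S\sse O$
before. Choose $Z\sse O\sm S$ with $|Z|\le p$ and $T=(O\sm Z)+e\in\I$. Then
\[
f(O)-f(T)\le\sum_{z\in Z}f_S(z)-(1-c)f(e)\le(p-1+c)f(e).
\]
This contradicts \eqref{eq:margin} for $\gamma=p+c$. Hence greedy's output is a
subset of $O$, and it equals $O$ because it is maximal.
\end{remark}

\section{Warm-up: Additive Case and a Hidden Optimum}\label{sec:additive}

This section constructs the independence system behind our lower bounds and
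applies it to additive objectives.

\subsection{A $p$-extendible system that hides its optimum}\label{sec:system}

Fix positive integers $p$ and $m$, where $m$ is a large constant. For an integer
$\tau\to\infty$, let
\[
r=m\tau,\qquad k=(p+1)r+\tau,\qquad |X|=n=2k.
\]
Let $O\sse X$ have size $k$. For $S\sse X$, write $a=|S\cap O|$ and $b=|S\sm O|$,
and call $S$ \emph{balanced} if $|a-b|\le\tau$.

\begin{lemma}\label{lem:hide}
Consider a family of instances indexed by the $k$-sets $O$, where $O$ is the
optimum. Suppose that the oracle's answer on a balanced set $S$ is a function of
$|S|$ that does not depend on $O$. Then the family requires exponentially many
queries.
\end{lemma}

\begin{proof}
Draw $O$ uniformly, and fix the random bits of an algorithm that makes at most $q$
queries. Run the algorithm, answering each query as if it were balanced. This
produces at most $q+1$ sets, counting the output, and they do not depend on $O$.
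By Hoeffding's inequality for sampling without replacement~\cite{H}, a fixed
nonempty set $S$ is unbalanced with probability at most
$2e^{-\tau^2/(2|S|)}\le2e^{-\tau^2/(4k)}$. If all these sets are balanced, then the
real run coincides with the simulated one, and its output differs from the
unbalanced set $O$. So the success probability is at most
$2(q+1)e^{-\tau^2/(4k)}=(q+1)2^{-\Omega(n)}$.
\end{proof}

Let $\I_O$ consist of the sets with $b\le r+\tau$ and $a\le g(b)$, where
\[
g(b)=\begin{cases}k-pb&\text{for }0\le b\le r,\\ 2r+\tau-b&\text{for }r\le b\le r+\tau.\end{cases}
\]
The two formulas agree at $b=r$. When $b$ grows by one, $g$ drops by at least $1$
and at most $p$. In particular $\I_O$ is downward closed, and $O\in\I_O$. For
$b>r$ we have $k-g(b)\ge pr\ge pb-p\tau$ and $\tau<b/m$. Hence
\begin{equation}\label{eq:g}
(1-1/m)\,pb\le k-g(b)\le pb\qquad\text{for }0\le b\le r+\tau.
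\end{equation}
For $p=1$, the system is the laminar matroid given by $|S|\le k$ and
$|S\sm O|\le r+\tau$.

\begin{lemma}\label{lem:system}
$\I_O$ is $p$-extendible. A balanced set $S$ is independent if and only if
$|S|\le2r+\tau$.
\end{lemma}

\begin{proof}
Let $A\sse B\in\I_O$, $e\notin B$ and $A+e\in\I_O$. If $|B\sm A|\le p$, take
$Z=B\sm A$. If some element of $B\sm A$ is on the same side of the partition
$(O,X\sm O)$ as $e$, remove that element; then $(a,b)$ is unchanged. Otherwise
$B\sm A$ lies entirely on the other side, and we remove any $p$ of its elements.
If $e\in O$, then $a$ grows by one while $g(b)$ grows by at least one. If
$e\notin O$, then the new value of $b$ is $|(A+e)\sm O|\le r+\tau$, and $g(b)$
drops by at most $p$ while $a$ drops by $p$. In each case the new set is
independent.

Now let $S$ be balanced. If $|S|\le2r+\tau$, then $2b\le|S|+\tau$ gives
$b\le r+\tau$, and $a\le2r+\tau-b\le g(b)$. If $|S|>2r+\tau$, then
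$2b\ge|S|-\tau$ gives $b>r$. So either $b>r+\tau$ or $a>2r+\tau-b=g(b)$.
\end{proof}

\subsection{Greedy is optimal for additive objectives}

\begin{theorem}\label{thm:additive}
For $1\le\gamma<p$, the $\gamma$-stable additive instances on $p$-extendible
systems require exponentially many queries.
\end{theorem}

\begin{proof}
Take $f(S)=|S|$ on $\I_O$, with $(1-1/m)p>\gamma$. Let $T\ne O$ be independent. If
$b\ge1$, then \eqref{eq:g} gives $|O\sm T|\ge k-g(b)>\gamma b$. If $b=0$, then
$|O\sm T|>0$. So the instance is $\gamma$-stable by Lemma~\ref{lem:char}, and
Lemmas~\ref{lem:hide} and~\ref{lem:system} apply.
\end{proof}

\begin{proposition}\label{prop:psystem}
For all real $p>1$ and $\gamma\ge1$, the $\gamma$-stable additive instances on
$p$-systems require exponentially many queries.
\end{proposition}

\begin{proof}
Start from the instance of Theorem~\ref{thm:additive}, built with an extendibility
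parameter larger than $\gamma$. Add a set $Y$ of $\lceil(2k+p)/(p-1)\rceil$ new
elements, each of weight $2\gamma k$. Declare $S$ independent if $Y\not\sse S$ or
$S\cap X\in\I_O$.

A set $U$ that does not contain $Y$ is independent. If $U\supseteq Y$, then each
maximal independent subset of $U$ has between $|Y|-1$ and $|Y|+2k\le p(|Y|-1)$
elements. So this is a $p$-system. The set $O\cup Y$ beats the competitors that
contain $Y$ by the same margin as before. Any other competitor loses weight at
least $2\gamma k$ and gains at most $k$. So the instance is $\gamma$-stable. It has
$O(k)$ elements, and each query to it can be answered with one query to the
original instance.
\end{proof}

\section{The Case of Submodular Functions}\label{sec:submodular}

Throughout this section $\I$ is a matroid and $f$ has curvature at most $c$. A
reader interested only in general submodular functions can take $c=1$.

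\begin{theorem}[Matroid recovery]\label{thm:main}
For $c\in[0,1]$ and $\eps\in(0,1]$, there is a deterministic algorithm, running in
time $2^{O(1/\eps)}n^{O(1)}$, that returns the optimum of every linearly
$\bigl(\frac{4+c}{4-c}+\eps\bigr)$-stable instance with a matroid constraint and
curvature at most $c$. In particular, every $(5/3+\eps)$-stable instance of
monotone submodular maximization over a matroid can be solved exactly in
polynomial time.
\end{theorem}

We first show that the local optima of a suitable potential are global optima of
a linear perturbation. We then turn approximate local optima into the exact
solution.

\subsection{A potential based on Shapley values}

Fix an integer $\ell\ge1$. A \emph{colored set} is a set $A$ with a map
$\chi:A\to[\ell]$. For $J\sse[\ell]$, let $A_J=\chi^{-1}(J)$. For nonempty $J$, put
\[
q_J=\frac{(|J|-1)!\,(\ell-|J|)!}{\ell!}.
\]
These numbers have two interpretations.
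\begin{itemize}
\item[(Q1)] Order the colors uniformly at random and fix $i\in J$. Then $q_J$ is
the probability that the colors up to and including $i$ form the set $J$. In
particular, $\sum_{J\ni i}q_J=1$.
\item[(Q2)] Choose $j\in[\ell]$ uniformly, and then a uniform set of $j$ colors.
This set equals $J$ with probability $q_J|J|/\ell$. It contains any given color
with probability $\frac{\ell+1}{2\ell}$.
\end{itemize}

Define
\[
t=\frac{2}{4-c-c/\ell},\qquad \alpha=(1-c)t,\qquad \beta=ct,\qquad \theta=1-t.
\]
Since $0<t\le1$, the numbers $\alpha,\beta,\theta$ are nonnegative, and they sum to
$1$. The definition of $t$ is equivalent to
\begin{equation}\label{eq:t}
\theta+\beta\,\frac{\ell+1}{2\ell}=t.
\end{equation}
The potential of a colored set is
\[
\Phi(A)=\alpha\sum_{e\in A}f(e)+\beta\sum_{\emptyset\ne J\sse[\ell]}q_J\,f(A_J)+\theta f(A).
\]
For $c=1$ and large $\ell$, the weights $(\alpha,\beta,\theta)$ approach
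$(0,\frac23,\frac13)$. Subadditivity and (Q1) give
$0\le\Phi(A)\le\sum_{e\in A}f(e)$.

When $d\in A$ is removed, the middle sum in $\Phi$ drops by
\[
\varphi(d)=\sum_{J\ni\chi(d)}q_J\,f_{A_J-d}(d).
\]
We put $\varphi=0$ outside $A$. If all elements have different colors, then
$\varphi$ is the Shapley value of $f$ restricted to $A$.

\begin{lemma}\label{lem:shapley}
$\varphi(S)\le f(S)$ for every $S\sse X$. Hence $f+\beta\varphi$ is a linear
$(1+\beta)$-perturbation of $f$.
\end{lemma}

\begin{proof}
By monotonicity we may assume $S\sse A$. Order the colors uniformly at random, and
list $S$ in the order of its colors, breaking ties arbitrarily. For $d\in S$, let
$J(d)$ be the set of colors up to and including $\chi(d)$. The elements listed
before $d$ all lie in $A_{J(d)}-d$. So by submodularity and telescoping,
$\sum_{d\in S}f_{A_{J(d)}-d}(d)\le f(S)$. By (Q1), the expectation of the left side
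is $\varphi(S)$.
\end{proof}

\subsection{Local optima are global optima of a perturbation}

A \emph{swap} in a colored base $A$ removes some $d\in A$ and inserts some
$e\notin A$, with any color, such that $A-d+e$ is a base. We call $A$ an
\emph{$\eta$-local optimum} if no swap raises $\Phi$ by more than $\eta\ge0$.

\begin{theorem}\label{thm:local}
If $A$ is an $\eta$-local optimum, then every $T\in\I$ satisfies
\[
f(T)\le f(A)+\beta\,\varphi(A\sm T)+n\eta.
\]
In particular, if $\eta=0$, then $A$ maximizes $f+\beta\varphi$ over $\I$.
\end{theorem}

\begin{proof}
Enlarging $T$ can only raise the left side and lower the right side, so assume
that $T$ is a base. Put $C=A\cap T$, $D=A\sm T$, $P=T\sm A$, and
\[
u=\sum_{d\in D}f(d),\qquad s=\sum_{d\in D}f_{A-d}(d).
\]
Let $R\sse A$ be the following random set. It is $\emptyset$ with probability
$\alpha$, it is $A$ with probability $\theta$, and with probability $\beta$ it is
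$A_J$, where $J$ is drawn as in (Q2). By \eqref{eq:t}, each element of $A$ lies in
$R$ with probability exactly $t$. We bound $\sum_{e\in P}\E f_R(e)$ from both
sides.

For the upper bound we use Brualdi's exchange theorem~\cite{Br}: there is a
bijection $\pi:P\to D$ such that $A-\pi(e)+e$ is a base for every $e\in P$. Fix
$e\in P$ and let $d=\pi(e)$. Removing $d$ lowers $\Phi$ by exactly
$\alpha f(d)+\beta\varphi(d)+\theta f_{A-d}(d)$. By submodularity, inserting $e$
afterwards with color $i$ raises $\Phi$ by at least
\[
\alpha f(e)+\beta\sum_{J\ni i}q_J\,f_{A_J}(e)+\theta f_A(e).
\]
The average of this expression over $i\in[\ell]$ is $\E f_R(e)$. None of these
$\ell$ swaps gains more than $\eta$. Summing over $e\in P$ gives
\begin{equation}\label{eq:upper}
\sum_{e\in P}\E f_R(e)\le\alpha u+\beta\varphi(D)+\theta s+n\eta.
\end{equation}

For the lower bound, fix $R$. By submodularity,
\[
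\sum_{e\in P}f_R(e)\ge\sum_{e\in P}f_{C\cup R}(e)\ge f(T\cup R)-f(C\cup R).
\]
The curvature bound and submodularity give, respectively,
\[
f(T\cup R)\ge f(T)+(1-c)\sum_{d\in D\cap R}f(d),
\qquad
f(C\cup R)\le f(A)-\sum_{d\in D\sm R}f_{A-d}(d).
\]
Taking expectations, and using $(1-c)t=\alpha$ and $1-t=\theta$, we obtain
\begin{equation}\label{eq:lower}
\sum_{e\in P}\E f_R(e)\ge f(T)-f(A)+\alpha u+\theta s.
\end{equation}
The terms $\alpha u$ and $\theta s$ cancel between \eqref{eq:upper} and
\eqref{eq:lower}, which leaves the claimed inequality. The last statement follows
from $\varphi(A\sm T)=\varphi(A)-\varphi(T)$.
\end{proof}

So in a linearly $(1+\beta)$-stable instance, the only base that can be an exact
local optimum is the optimum itself. For $c=1$, one color gives ordinary local
search and $1+\beta=2$, and two colors already give $9/5$.

\subsection{Exact recovery in polynomial time}

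An exact local optimum may take too long to reach. However, an approximate one
identifies an element of the optimum, and this is enough.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma=\frac{4+c}{4-c}+\eps$, let $O$ be the optimum, and take
$\ell=\lceil1/\eps\rceil$. Then
\[
\beta-\frac{2c}{4-c}=\frac{2c^2/\ell}{(4-c-c/\ell)(4-c)}\le\frac1{3\ell}\le\frac\eps2,
\]
so $\gamma-1\ge\beta+\eps/2$.

First delete every element $e$ with $\{e\}\notin\I$. This preserves
\eqref{eq:margin} and the curvature bound. If nothing is left, return $\emptyset$.
Otherwise let $n$ be the number of remaining elements and let $M=\max_ef(e)$. We
have $M>0$, since otherwise all independent sets would tie. Put
$\eta=\eps M/(8n^2)$. Start from any colored base, and perform swaps that raise
$\Phi$ by more than $\eta$ for as long as possible. Since $0\le\Phi\le nM$, we reach
an $\eta$-local optimum $A$ after at most $8n^3/\eps$ swaps.

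We claim that an element $e^*\in A$ of largest singleton value belongs to $O$. By
\eqref{eq:margin}, Theorem~\ref{thm:local} and Lemma~\ref{lem:shapley},
\[
(\gamma-1)f(A\sm O)\le f(O)-f(A)\le\beta f(A\sm O)+n\eta,
\]
where the first inequality is trivial if $A=O$. Therefore
$f(A\sm O)\le2n\eta/\eps=M/(4n)$. Since $f(O)\ge M$ and $\beta\le1$, the second
inequality now gives
\[
f(A)\ge M-\frac M{4n}-\frac M{8n}\ge\frac M2 .
\]
Hence $f(e^*)\ge M/(2n)>f(A\sm O)$, and monotonicity forces $e^*\in O$.

Add $e^*$ to the output and recurse on $X-e^*$, with the matroid
$\{S:S+e^*\in\I\}$ and the objective $f'(S)=f(S+e^*)-f(e^*)$. The curvature bound
is inherited, because marginals at the full set are unchanged and singleton values
can only drop. Stability is inherited too: for every independent $T\ne O-e^*$ of
the new instance,
\[
f'(O-e^*)-f'(T)=f(O)-f(T+e^*)>(\gamma-1)f(T\sm O)\ge(\gamma-1)f'(T\sm O).
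\]
By induction the output is $O$. There are at most $n$ rounds. Each step of the
local search examines at most $n^2\ell$ swaps, and $\Phi$ has $O(2^\ell+n)$ terms.
\end{proof}

\subsection{Welfare Maximization}

Suppose that $X$ is partitioned into blocks $B_i$, one for each player, and that
$f(S)=\sum_if_i(S\cap B_i)$ with each $f_i$ monotone and submodular. It is shown
in~\cite{CRV} that greedy succeeds if the optimum survives separate
$2$-perturbations of the functions $f_i$.

\begin{corollary}
Under a matroid constraint, if one set is the unique optimum for all separate
$(5/3+\eps)$-perturbations of the $f_i$, then it can be found in time
$2^{O(1/\eps)}n^{O(1)}$.
\end{corollary}

\begin{proof}
Let $\gamma=5/3+\eps$ and let $f+w$ be a linear $\gamma$-perturbation. For
$S\sse B_i$ we have $w(S)\le(\gamma-1)f_i(S)$. So $f+w$ arises from separate
$\gamma$-perturbations of the $f_i$. Thus the instance is linearly
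$\gamma$-stable, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Tightness of Recovery}\label{sec:lower}

We now show that Theorem~\ref{thm:main} is optimal. The argument works for every
$p$. Define
\[
\gamma^*(p,c)=p+\frac{c\,(p+1)}{2p+2-c},
\qquad\text{so that}\qquad
\gamma^*(1,c)=\frac{4+c}{4-c},\quad \gamma^*(p,1)=p+\frac12+\frac1{4p+2}.
\]

\begin{theorem}\label{thm:lower}
Fix an integer $p\ge1$, $c\in[0,1]$ and $\gamma\ge1$. Consider instances on
$p$-extendible systems with monotone submodular objectives of curvature at most $c$.
\begin{enumerate}
\item[(a)] If $\gamma<\gamma^*(p,c)$, then the linearly $\gamma$-stable instances
require exponentially many queries.
\item[(b)] If $\gamma<p+c/3$, or if $p=1$ and $\gamma<1+c/2$, then the
$\gamma$-stable instances require exponentially many queries.
\end{enumerate}
For $p=1$, both statements hold for laminar matroids.
\end{theorem}

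\subsection{The objective function}\label{sec:objective}

We keep the notation of Section~\ref{sec:system}. For $0\le a,b\le k$, let
\[
F(a,b)=a+b-\frac c{4k}\Bigl((a+b)^2-\sigma(a-b)\Bigr),
\qquad
\sigma(x)=\operatorname{sgn}(x)\max\{|x|-\tau,0\}^2,
\]
and put $f(S)=F(|S\cap O|,|S\sm O|)$. On balanced sets the term $\sigma$ vanishes,
so $f(S)$ depends only on $|S|$.

\begin{lemma}\label{lem:f}
$f$ is monotone and submodular, with all marginals in $[1-c,1]$. In particular it
has curvature at most $c$. Moreover, $f(T)<f(O)$ for all $T\subsetneq O$.
\end{lemma}

\begin{proof}
The derivative $\sigma'(x)=2\max\{|x|-\tau,0\}$ is $2$-Lipschitz and lies in
$[0,2|x|]$. We have
\[
\partial_aF=1-\frac c{4k}\bigl(2(a+b)-\sigma'(a-b)\bigr),\qquad
\partial_bF=1-\frac c{4k}\bigl(2(a+b)+\sigma'(a-b)\bigr).
\]
By the Lipschitz property, both expressions in large parentheses are nondecreasing
in $a$ and in $b$. Both lie between $0$ and $4\max\{a,b\}\le4k$. The marginals of
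$f$ are integrals of these derivatives over unit intervals, which proves the first
two claims. The last one follows from $\partial_aF(a,0)\ge1/2$.
\end{proof}

For estimates it is convenient to use the function $H$ obtained from $F$ by
replacing $\sigma(x)$ with $x|x|$:
\[
H(a,b)=\begin{cases}a+b-c\,ab/k&\text{if }a\ge b,\\ a+b-c\,(a^2+b^2)/(2k)&\text{if }a\le b.\end{cases}
\]
In both cases $H(a,b)\le a+b-c\,ab/k$. Since $\bigl|\sigma'(x)-2|x|\bigr|\le2\tau$,
\begin{equation}\label{eq:FH}
|\partial_a(F-H)|\le1/m\qquad\text{and}\qquad|\partial_b(F-H)|\le1/m.
\end{equation}
The function $H$ shows the idea of the construction. It is additive on $O$, whereas
the other elements overlap both with $O$ and with each other. The first overlap
lowers the value of a competitor, and the second limits what a perturbation can
add to it.

\subsection{The hidden optimum is stable}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
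We maximize $f$ over $\I_O$. By Lemmas~\ref{lem:hide}, \ref{lem:system}
and~\ref{lem:f}, it suffices to prove stability when $m$ is large enough. The
constants in $O(\cdot)$ below depend only on $p$.

Proper subsets of $O$ lose to $O$ under every perturbation, by Lemma~\ref{lem:f}
and Property 3. So let $T\in\I_O$ have $b\ge1$. Perturbations are monotone, so we
may add elements of $O$ to $T$ until $a=g(b)$. Put $C=T\cap O$, $D=T\sm O$ and
$y=b/k$. Then
\[
y\le\frac{r+\tau}k\le\frac1{p+1}+\frac1m .
\]
By \eqref{eq:g}, we have $(1-1/m)pb\le k-a\le pb$, and so $a/k\ge1-py$. Using
\eqref{eq:FH} to pass from $F$ to $H$, we get
\begin{align}
f(O)-f(T)&\ge k-\Bigl(a+b-\frac{c\,ab}k\Bigr)-\frac{k-a+b}m
\ge b\,\bigl(p-1+c(1-py)-O(1/m)\bigr),\label{eq:gap}\\
f(D)&\le H(0,b)+b/m=b\,(1-cy/2+1/m),\label{eq:D}\\
f(O)-f(C)&\ge(k-a)(1-1/m)\ge b\,\bigl(p-O(1/m)\bigr).\label{eq:C}
\end{align}

(a) Let
\[
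\rho(y)=\frac{p-1+c(1-py)}{1-cy/2}.
\]
The derivative of $\rho$ has the sign of $-cp+\frac c2(p-1+c)\le0$, so $\rho$ is
nonincreasing. Also,
\[
\rho\Bigl(\frac1{p+1}\Bigr)=\frac{2(p^2-1+c)}{2p+2-c}=\gamma^*(p,c)-1.
\]
By \eqref{eq:gap} and \eqref{eq:D}, the margin condition \eqref{eq:margin} therefore
holds for all $\gamma<\gamma^*(p,c)-O(1/m)$.

(b) Let $\tf$ be any $\gamma$-perturbation. Property 3 gives
$\tf(O)-\tf(C)\ge f(O)-f(C)$. We bound $\tf(T)-\tf(C)$ in two ways. By Property 3
and $f(e)\le1$,
\[
\tf(T)-\tf(C)\le f(T)-f(C)+(\gamma-1)b.
\]
Together with \eqref{eq:gap}, this shows $\tf(O)>\tf(T)$ whenever
\begin{equation}\label{eq:first}
\gamma<p+c(1-py)-O(1/m).
\end{equation}
By Properties 1 and 2, we also have $\tf(T)-\tf(C)\le\tf(D)\le\gamma f(D)$.
Together with \eqref{eq:D}, \eqref{eq:C} and $p/(1-cy/2)\ge p+cpy/2$, this shows
$\tf(O)>\tf(T)$ whenever
\begin{equation}\label{eq:second}
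\gamma<p+cpy/2-O(1/m).
\end{equation}
For every $y$ we have $\max\{1-py,\,py/2\}\ge1/3$. So if $\gamma<p+c/3$ and $m$ is
large, then one of \eqref{eq:first} and \eqref{eq:second} holds. If $p=1$, then
$y\le1/2+1/m$, and \eqref{eq:first} holds for $\gamma<1+c/2$ and large $m$.
\end{proof}

\begin{corollary}
Under linear perturbations, the stability threshold of monotone submodular
maximization over a matroid is exactly $5/3$. For objectives of curvature at most
$c$, it is exactly $\frac{4+c}{4-c}$.
\end{corollary}

The natural open question is whether $\gamma^*(p,c)$ is the threshold for every
$p$. We have shown that it is when $p=1$ and when $c=0$. The proof of
Theorem~\ref{thm:local} pairs each inserted element with a single removed element,
and general $p$-extendible systems admit no such pairing.

\appendix

\section{Cardinality Constraints}\label{app:card}

Under the constraint $|S|\le k$, greedy is an $\frac e{e-1}$-approximation but needs
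stability at least $2-1/k$~\cite{CRV}. Theorem~\ref{thm:main} needs only
$5/3+\eps$. The next result shows that, under linear perturbations, no efficient
algorithm can reach $\frac e{e-1}$. Here the constraint is known to the algorithm,
and only the objective hides the optimum.

\begin{proposition}
Under a cardinality constraint, the linearly $\gamma$-stable instances require
exponentially many queries for every $1\le\gamma<\frac{1+\sqrt5}2\approx1.618$.
\end{proposition}

\begin{proof}
Take the function $f$ of Section~\ref{sec:objective} with $p=c=1$, and the
constraint $|S|\le k$. Lemma~\ref{lem:hide} applies, so it remains to verify
\eqref{eq:margin}. As before, it suffices to consider sets $T$ with $b\ge1$ and
$a=k-b$. Put $y=b/k\in(0,1]$. Then \eqref{eq:FH} gives
\[
f(O)-f(T)\ge k-H(k-b,b)-2b/m,\qquad f(T\sm O)\le H(0,b)+b/m,
\]
and $H(0,b)=b(1-y/2)\ge b/2$. The ratio $(k-H(k-b,b))/H(0,b)$ equals
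\[
\frac{1-y}{1-y/2}\quad\text{for }y\le\tfrac12,
\qquad\qquad
\frac{1-2y+2y^2}{2y-y^2}\quad\text{for }y\ge\tfrac12.
\]
The first expression is at least $2/3$. The second is at least
$\lambda=\frac{\sqrt5-1}2<2/3$, because $(1+\lambda)^2=2+\lambda$ implies
\[
1-2y+2y^2-\lambda(2y-y^2)=\bigl((1+\lambda)y-1\bigr)^2\ge0.
\]
Hence \eqref{eq:margin} holds for all $\gamma<1+\lambda-O(1/m)$.
\end{proof}

\end{document}
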